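\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\title[Lovelock gravity with torsion]{Boundary structure and degrees of freedom
of Lovelock gravity with torsion}
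\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
First-order Lovelock gravity in dimension $N\geq5$ is shown to have
$\lfloor N(N+1)(N-3)/4\rfloor$ local degrees of freedom. This holds for generic
couplings, and for every Einstein--Gauss--Bonnet theory other than
five-dimensional Chern--Simons gravity. The number exceeds that of the metric
theory and that of Chern--Simons gravity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article determines the number of local degrees of freedom of Lovelock
gravity in the first-order formalism, where coframe and connection are varied
independently, for generic couplings and in every dimension $N\geq5$.

The metric Lovelock theories \cite{Lov} generically have the $N(N-3)/2$ degrees
of freedom of general relativity \cite{TeZ}. Their first-order versions
\cite{Zum,MZ} have more solutions, because for $N\geq5$ the field equations do
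not force the torsion to vanish. Whether torsion then propagates was asked by
Mardones and Zanelli \cite{MZ}; see \cite{MRR} for a recent discussion.

The answer is known for the Chern--Simons couplings, which exist for odd $N$ and
have an enlarged gauge symmetry. Ba\~nados, Garay and Henneaux \cite{BGH} counted
the degrees of freedom of Chern--Simons theories under a maximal rank hypothesis.
They verified it for five-dimensional gravity, where they found $13$; see also
\cite{MTZ}. For other couplings, Troncoso and Zanelli \cite{TrZ} observed that
the field equations imply algebraic conditions on the torsion. They argued that
these freeze degrees of freedom, so that asking for the largest number selects
the Chern--Simons couplings in odd dimensions and the Born--Infeld couplings in
even dimensions. The remaining theories have accordingly been regarded as
overdetermined when torsion is present \cite{CGW}. Special solutions with torsion
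are known \cite{CGW,CvS,CvS2}, and the linearisation at one of them has two
additional modes \cite{CvS}. The Hamiltonian analysis of \cite{DDMM} removes the
torsion by a Lagrange multiplier. To our knowledge, no count for the nonlinear
theory with torsion has been obtained away from the Chern--Simons couplings.

We prove that the number is
\begin{equation}\label{e:count}
\mathcal N=\left\lfloor \frac{N(N+1)(N-3)}{4}\right\rfloor ,
\end{equation}
that is, $15$, $31$, $56$ for $N=5,6,7$. For odd $N$ it exceeds the
Chern--Simons count by $(N-1)/2$. Thus torsion propagates, and the Chern--Simons
couplings do not maximise the number of degrees of freedom.

The method comes from the study of Palatini--Cartan gravity by Canepa, Cattaneo
and Schiavina \cite{CCS}, which builds on \cite{KT,CS} and leaves higher powers
of the curvature aside. There one computes the kernel of the boundary two-form as
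the kernel of an exterior multiplication map. One then picks a section transversal
to this kernel by a \emph{structural constraint}, written with a fixed vector
completing the boundary coframe. The same vector makes the Hamiltonian
constraints commute. We follow all three steps. Here the multiplication map
depends on curvature and torsion, as in \cite{BGH}, and the main work is to find
its rank on the constraint set. The large kernel of \cite{CCS} disappears, except
for one direction when $N\equiv2\pmod4$, and a scalar structural constraint
removes that direction.

For $N=5,6$ the result covers all couplings not treated before. For $N\geq7$ it
covers all quadratic theories and a Zariski open set of theories of every higher
order, but we do not determine the exceptional couplings. The count refers to
generic data. The Cauchy problem is solved in the analytic category, and only in
formal power series when $N\equiv2\pmod4$. Nothing is claimed about hyperbolicity
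or stability.

\subsection{Structure of the paper}
Section \ref{s:overview} describes the boundary data and states the main theorem.
Section \ref{s:technical} reduces its algebraic part to one example in each
dimension. Section \ref{s:constraints} contains the constraint analysis and the
construction of solutions. The examples are worked out in Appendix \ref{s:app}.

\section{Overview}\label{s:overview}

\subsection{Lovelock gravity in the first-order formulation}
Put $n=N-1$ and $m=N(N+1)/2$. All statements are local, so we work in a
trivialisation. Let $V$ be an $N$-dimensional space with Lorentzian metric
$\eta$. The coframe $e$ is a $V$-valued one-form, the connection $\omega$ is a
$\Ext^2V$-valued one-form with curvature $F$, and $T=d_\omega e$ is the torsion.
As in \cite{CCS}, juxtaposition is the exterior product in both factors. It is
graded commutative for the total degree, so $e$ and $F$ are even, while $T$ and
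$\delta\omega$ are odd. Contraction with $e$ through $\eta$ is a derivation
$[\,\cdot\,,e]$, with $[e,e]=0$ and $d_\omega T=[F,e]$.

The Lagrangian is $\Phi(e,F)=\sum_{2k<N}\alpha_k\,e^{N-2k}F^k$. Subscripts $e$ and
$F$ denote derivatives of polynomials. Set
\[
U=\Phi_e=\sum_k(N-2k)\alpha_k\,e^{n-2k}F^k,\qquad
\Upsilon(s)=\sum_k(N-2k)\alpha_k\,s^k .
\]
The field equations are
\begin{equation}\label{e:EL}
\cE:=U(e,F)=0,\qquad \cE':=U_F(e,F)\,T=0 .
\end{equation}
A theory is thus a polynomial $\Upsilon$ of degree at most $n/2$. Its constant
term is the cosmological constant and its roots give the vacua $F=se^2$. Degree
one is Einstein gravity, degree two is Einstein--Gauss--Bonnet gravity, and the
multiples of $(s-s_0)^{n/2}$ are the Chern--Simons theories.

We use the standard device of combining $e$ and $\omega$ into one connection.
Adjoin a vector $w$ to $V$ and put
\[
\fg=\Ext^2(V\oplus\mathbb Rw),\qquad A=\omega+ew,\qquad \cF=F+Tw .
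\]
Then $\dim\fg=m$, and \eqref{e:EL} reads $U(e,\cF)=0$. We write $(X)_w$ for the
coefficient of $w$ in $X$, with $w$ placed on the right.

\subsection{Boundary data}
On a hypersurface $\Sigma$ the variation of the action leaves the one-form
$\vartheta=\int_\Sigma\Phi_F\,\delta\omega$. Variations are taken with compact
support. An integration by parts gives $\varpi:=-\delta\vartheta=\int_\Sigma\Omega$,
where
\begin{equation}\label{e:Omega}
\Omega(a,b)=\big(U_F(e,\cF)\,a\,b\big)_w
=U_F\,(\delta_a\omega\,\delta_be-\delta_ae\,\delta_b\omega)
+U_{FF}\,T\,\delta_a\omega\,\delta_b\omega
\end{equation}
for variations $a=\delta_a\omega+\delta_ae\,w$ and $b$ of $A$. The restriction of
$U(e,\cF)=0$ to $\Sigma$ consists of $m$ \emph{constraints}.

Fix a vector $u\in V$ completing $e(T\Sigma)$ to all of $V$, and put
\[
\ell(a)=\big(u\,U_e(e,\cF)\,a\big)_w .
\]
Near $\Sigma$ every field can be brought to the gauge
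$\iota_{\partial_t}\omega=0$, $\iota_{\partial_t}e=u$: use parallel frames along
the autoparallel curves that leave $\Sigma$ with velocity $e^{-1}(u)$. In this
gauge the components of $U(e,\cF)=0$ that contain $dt$ are
\begin{equation}\label{e:evol}
\Omega\big(\dot A-(d_\omega u)\,w,\ \cdot\,\big)=-\ell .
\end{equation}

At a point of $\Sigma$, identify the tangent space $W$ with its image under $e$.
Then $V=W\oplus\mathbb Ru$ and $e=\sum_i\theta^ie_i$ for dual bases $\theta^i$,
$e_i$. Put $\cA^{i,j}=\Ext^iW^*\otimes\Ext^jW$ and decompose
\[
\cF=R+G_1u+G_2w+fuw,\qquad R\in\cA^{2,2},\quad G_1,G_2\in\cA^{2,1},\quad
f\in\cA^{2,0}.
\]
With $U$ and its derivatives evaluated at $(e,R)$, the constraints become
\begin{equation}\label{e:constr}
U=0,\qquad U_FG_1=U_FG_2=0,\qquad U_Ff=U_{FF}G_1G_2 .
\end{equation}
They define a variety $\cC\subset\Ext^2W^*\otimes\fg$. Its \emph{principal part}
$\cC^\circ$ is the open subset on which the pairing $(g,\rho)\mapsto U_F\,g\rho$
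of $\Ext^2W^*$ with $\Ext^2W$ is nondegenerate. It contains all data near a vacuum
$\cF=s_0e^2$ with $\Upsilon'(s_0)\neq0$. Neither $\cC$ nor $\Omega$ depends on
$\eta$. We allow complex values of $\cF$ and $\Upsilon$ unless they are called
real.

\subsection{The structural constraint}
The skew form $\Omega$ lives on the space $W^*\otimes\fg$ of dimension $nm$, which
is odd exactly when $N\equiv2\pmod4$. Consider this case, on the open set where
the corank is one. Let $\nu=\nu_\omega+\nu_ew$ span the kernel, normalised by
fixing one component. Equation \eqref{e:evol} can be solved only if
\begin{equation}\label{e:structural}
\chi:=\ell(\nu)=0 .
\end{equation}
This is the structural constraint. Write $D$ for the derivative with respect to
$\cF$ at fixed $e$.

\begin{lemma}\label{l:local}
We have $D\chi(\zeta\nu)=0$ for all $\zeta\in W^*$. Hence the variation of $\chi$
along $\delta A=\varphi\nu$, for a function $\varphi$, equals $\Delta\varphi$,
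where $\Delta$ is a function of the $2$-jet of $A$.
\end{lemma}
\begin{proof}
Since $\nu$ is odd, $\nu^2=0$. So $U_F(e,\cF)\nu$ and $U_e(e,\cF)\nu$ do not
change when $\zeta\nu$ is added to $\cF$, and neither do $\nu$ and $\chi$. The
function $\varphi$ is differentiated only in the term $d\varphi\,\nu$ of
$\delta\cF$.
\end{proof}

To control $\Delta$ we let $\eta$ vary over all symmetric bilinear forms on $V$.
Let $\mathcal J$ be the vector space of tuples $(\eta,\cF_1,\dots,\cF_n)$, with
$\cF_i\in\Ext^2W^*\otimes\fg$, such that
\begin{equation}\label{e:J}
\theta^i\cF_i=[F,e]_\eta\,w,\qquad U_F(e,\cF)\,\cF_i=0,\qquad D\chi(\cF_i)=0 .
\end{equation}
Here and in the next formula a repeated index is summed. Define the linear
functional
\begin{equation}\label{e:Delta1}
\Delta_1=D\chi\big(\theta^iD\nu(\cF_i)+[\nu_\omega,e]_\eta\,w\big).
\end{equation}
It is the part of $\Delta$ that depends on $\eta$ and on the derivatives
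$\cF_i=\partial_i\cF$.

\begin{definition}\label{d:regular}
If $nm$ is even, a point $\cF\in\cC$ is \emph{regular} when $\Omega$ is
nondegenerate. If $nm$ is odd, it is regular when $\Omega$ has corank one,
$\chi=0$, and
\begin{itemize}
\item[(R1)] for some $\zeta\in W^*$ the map
$a\mapsto\big(U_F(e,\cF)\,\zeta a,\ D\chi(\zeta a)\big)$ has rank $m+1$;
\item[(R2)] $\Delta_1$ does not vanish identically on $\mathcal J$.
\end{itemize}
The \emph{phase space} $\cP$ is the set of fields $A$ on $\Sigma$ for which, at
each point, $\Omega$ is nondegenerate ($nm$ even), or $\Omega$ has corank one,
$\chi=0$ and $\Delta\neq0$ ($nm$ odd).
\end{definition}

By Lemma \ref{l:local} these conditions do not depend on the normalisation of
$\nu$.

\subsection{Main result}
As usual, the number of local degrees of freedom is half the number of free
functions in a tangent vector to the phase space, minus the number of independent
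first-class constraints.

\begin{theorem}\label{t:main}
Let $N\geq5$. There is a Zariski open set $\mathcal U$ of polynomials of degree at
most $n/2$ with the following properties.
\begin{enumerate}
\item $\mathcal U$ contains every polynomial of degree two, except those with a
double root when $N=5$. If $\Upsilon'$ has a simple complex root, then
$\Upsilon+c\in\mathcal U$ for all but finitely many constants $c$.
\item For real $\Upsilon\in\mathcal U$, the real points of $\cC^\circ$ form a
nonempty manifold. On a dense open subset of it $\Omega$ has corank at most one,
and it contains regular points.
\item Every real regular point is the value at a point of an analytic solution
$A\in\cP$ of the constraints, with $\Sigma$ spacelike. Near it, $\varpi$ is
nondegenerate on $\cP$, the $m$ constraints are independent and first class, and
the number of local degrees of freedom is \eqref{e:count}.
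\item Every analytic solution $A\in\cP$ of the constraints extends locally to a
solution of \eqref{e:EL}, unique up to diffeomorphisms and gauge transformations.
The extension is analytic if $N\not\equiv2\pmod4$, and is a formal power series in
$t$ otherwise. Its torsion vanishes nowhere on $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For generic data, every five-dimensional Lovelock theory with a Gauss--Bonnet term
has $15$ local degrees of freedom, except Chern--Simons gravity, which has $13$ by
\cite{BGH}. Every six-dimensional one has $31$, including the Born--Infeld theory.
\end{corollary}

\begin{remark}
The conditions found in \cite{TrZ} amount to $d_\omega\cE=U_eT=0$, and our
solutions satisfy them. This is an equation between $N$-forms. Its restriction to
$\Sigma$ is empty, and it follows from \eqref{e:EL} by \eqref{e:Noether} below.
This is why it does not lower the count.
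\end{remark}

\begin{remark}
The map $T\mapsto e^{N-3}T$ is bijective in the bulk \cite[Section 3]{CCS}. So
torsion vanishes wherever the full space--time curvature is close to that of a
vacuum with $\Upsilon'(s_0)\neq0$. The solutions of Theorem \ref{t:main} stay
outside this regime, even when their boundary data are close to a vacuum.
\end{remark}

\section{Technical results}\label{s:technical}

When $nm$ is odd we first dispose of the equation $\chi=0$. Put
$\chi_w=(wU_e(e,\cF)\nu)_w$. The shear $u\mapsto u+cw$ induces an algebra
automorphism that fixes $e$, $w$ and $uw$. It replaces $G_2$ by $G_2+cG_1$,
preserves $\cC$ and $\cC^\circ$, and transports $\Omega$ and $\nu$. It leaves
$\chi_w$ unchanged and replaces $\chi$ by $\chi-c\chi_w$. Where $\chi_w\neq0$, let
$\pi(\cF)$ be the shear of $\cF$ with $c=\chi/\chi_w$. Then $\chi$ vanishes at
$\pi(\cF)$.

Call $\cF\in\cC$ \emph{good} if it is regular ($nm$ even), or if $\Omega$ has
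corank one, $\chi_w\neq0$ and $\pi(\cF)$ is regular ($nm$ odd). Define
$\mathcal U$ as the set of $\Upsilon$ for which $\cC^\circ$ contains a good point.

\begin{lemma}\label{l:open}
If {\rm(R1)} holds, then for every $\eta$ the system \eqref{e:J} can be solved for
the $\cF_i$ with arbitrary right-hand sides in its last two equations. Being good
is a Zariski open condition on pairs $(\Upsilon,\cF)$ with $\cF\in\cC$.
\end{lemma}
\begin{proof}
The first equation of \eqref{e:J} is solvable, and one may add $\sum_j\theta^ja_{ij}$
to $\cF_i$ for any $a_{ij}=a_{ji}\in W^*\otimes\fg$. Take $\theta^1=\zeta$. By (R1)
we can solve the remaining equations with $i>1$ for $a_{i1}$, and then those with
$i=1$ for $a_{11}$. So $\mathcal J$ is a vector bundle over the set where (R1)
holds, and (R2) is an open condition there. The other conditions are clearly open.
\end{proof}

\begin{lemma}\label{l:principal}
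If $\cC^\circ$ is nonempty, it is smooth and irreducible. For real $\Upsilon$ its
real points are Zariski dense. The set $\mathcal U$ is Zariski open.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the set of $R$ with $U=0$ and nondegenerate pairing, and put
$x_i=\theta^ie_i$. Since $(x_1x_2)^2=0$, the function $U$ is affine in the
coefficient of $x_1x_2$ in $R$, with slope $U_Fx_1x_2$. The part of $\mathcal B$
where the slope is nonzero is therefore a graph over a Zariski open subset of an
affine space. Each irreducible component of $\mathcal B$ is invariant under the
connected group $GL(W)$, and the translates of $x_1x_2$ span $\cA^{2,2}$. So the
slope cannot vanish identically on a component, and $\mathcal B$ is irreducible.

If $\xi\in W$ satisfies $U_FG\xi=0$ for all $G\in\cA^{2,1}$, then $\xi\wedge W$
lies in the kernel of the pairing, so $\xi=0$. Hence the equations
\eqref{e:constr} for $G_1$ and $G_2$ have rank $n$ each, and the last equation
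determines $f$. Thus $\cC^\circ$ is a vector bundle over $\mathcal B$. This
parametrisation is real when $\Upsilon$ is real.

It also shows that the $m$ constraints have independent differentials in $\cF$
along $\cC^\circ$. The projection $(\Upsilon,\cF)\mapsto\Upsilon$ from the union
of the sets $\cC^\circ$ is then a smooth morphism, hence open. Now apply Lemma
\ref{l:open}.
\end{proof}

\begin{lemma}\label{l:affine}
$\mathcal U$ is invariant under $\Upsilon(s)\mapsto c\,\Upsilon(s_0+bs)$, for
$b,c\neq0$.
\end{lemma}
\begin{proof}
Substitute $\cF=s_0e^2+b\hat\cF$. This identifies the two constraint varieties and
their principal parts, and multiplies $\Omega$ by $cb$. The functional $\ell$
becomes $c\ell+2cs_0\Omega(ue,\cdot)$, so $\chi$ is multiplied by $c$, and so is
$\chi_w$. Since $[e^2,e]_\eta=0$, the substitution $\cF_i=b\hat\cF_i$ identifies
the spaces $\mathcal J$ and multiplies $\Delta_1$ by $cb$.
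\end{proof}

The proof of the next statement occupies Appendix \ref{s:app}.

\begin{proposition}\label{p:example}
Let
\begin{equation}\label{e:GB}
U=\frac{e^{n-4}}{(n-4)!}\,\frac{F^2}{2}-\Lambda\,\frac{e^n}{n!}.
\end{equation}
Then $\cC^\circ$ contains a good point for some $\Lambda\neq0$ if $n=4$, and for
$\Lambda=0$ if $n\geq5$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}, parts (1) and (2)]
Under the substitutions of Lemma \ref{l:affine} the quadratic polynomials form two
orbits, according to whether the roots are distinct. The orbit with a double root
lies in the closure of the other one. Since $\mathcal U$ is open, Proposition
\ref{p:example} gives the first claim.

If $s_0$ is a simple root of $\Upsilon'$, then
$\varepsilon^{-2}(\Upsilon(s_0+\varepsilon s)-\Upsilon(s_0))+1$ converges as
$\varepsilon\to0$ to a quadratic polynomial with distinct roots. So
$\Upsilon-\Upsilon(s_0)+\varepsilon^2\in\mathcal U$ for small $\varepsilon\neq0$.
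A line that meets a Zariski open set lies in it up to finitely many points. This
proves (1).

For real $\Upsilon\in\mathcal U$, the points that are not good form a proper
subvariety of the smooth irreducible variety $\cC^\circ$. They are therefore
nowhere dense among its real points. The map $\pi$ is real, so (2) follows.
\end{proof}

\section{Constraint analysis of Lovelock--Cartan theory}\label{s:constraints}

This section proves parts (3) and (4) of Theorem \ref{t:main}.

\subsection{The phase space}
If $nm$ is even, $\varpi$ is nondegenerate on $\cP$ by definition. If $nm$ is odd,
Lemma \ref{l:local} shows that every variation decomposes uniquely as
\begin{equation}\label{e:split}
a=a'+\varphi\nu,\qquad \delta_{a'}\chi=0,\qquad \varphi=\Delta^{-1}\delta_a\chi .
\end{equation}
This is the infinitesimal counterpart of the decomposition of the connection in
\cite[Section 4.1]{CCS}. It identifies the tangent space of $\cP$ with the
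sections of $(W^*\otimes\fg)/\mathbb R\nu$, on which $\Omega$ is nondegenerate. In
both cases a tangent vector has $2\lfloor nm/2\rfloor$ free components.

Next we solve the constraints. Fix a real regular point $\cF$, and a $1$-jet of
$A$ at $o\in\Sigma$ with $\omega(o)=0$ and with this value of $\cF$. The symbol of
the constraints at a covector $\zeta$ is $a\mapsto U_F(e,\cF)\zeta a$. Up to sign
its transpose is
\begin{equation}\label{e:transpose}
\fg\ni h\longmapsto\Omega(\zeta h,\cdot\,).
\end{equation}
If $nm$ is even, the symbol is therefore onto for all $\zeta\neq0$. If $nm$ is
odd, the symbol of the constraints together with $\chi$ is onto for some $\zeta$,
by (R1). In particular the constraints are independent.

Choose coordinates with $\zeta=dx^1$. The $m$ or $m+1$ equations can be solved for
the $x^1$-derivatives of equally many components of $A$, and the other components
are arbitrary. By the Cauchy--Kovalevskaya theorem, every $2$-jet that satisfies
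the equations to first order at $o$ is the jet of an analytic solution. For even
$nm$ this gives the required solution for any $\eta$, in particular for a
Lorentzian $\eta$ with $W$ spacelike.

For odd $nm$ we also need $\Delta(o)\neq0$. The $2$-jets realise exactly those
derivatives $\cF_i=\partial_i\cF(o)$ that satisfy the Bianchi identity, which is
the first equation of \eqref{e:J}. The pairs $(\eta,\partial_i\cF(o))$ for which
the constraints and $\chi$ vanish to first order thus form an affine space over
$\mathcal J$. By Lemma \ref{l:open} it projects onto the space of all $\eta$. At
$o$ the variation $\delta A=\nu$ gives $\delta\cF=d\nu+[\nu_\omega,e]_\eta w$, so
$\Delta(o)$ is an affine function with linear part $\Delta_1$. By (R2) it is
nonzero on a dense open set. This set contains a pair with $\eta$ Lorentzian and
$W$ spacelike. A constant change of basis in $V$ brings $\eta$ to the Minkowski
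form, and does not affect the equations.

\subsection{Poisson brackets of the constraints}
Following \cite{CCS}, expand the multiplier of $\cE$ as $\iota_\xi e+\lambda u$ and
put
\[
L_c=\int_\Sigma \cE'c,\qquad
P_\xi=\int_\Sigma \cE\,\iota_\xi e+\cE'\,\iota_\xi\omega,\qquad
H_\lambda=\int_\Sigma\lambda u\,\cE .
\]
The multipliers $c$, $\xi$, $\lambda$ have compact support and
$\binom N2+n+1=m$ components in total.

\begin{theorem}\label{t:firstclass}
These functionals have local Hamiltonian vector fields on $\cP$. Their brackets
are linear combinations of the constraints, and $\{H_\lambda,H_{\lambda'}\}=0$.
\end{theorem}
\begin{proof}
Let $\mathbb L_c$ be the gauge transformation with $\delta\omega=d_\omega c$, and
let $\mathbb P_\xi$ be the Lie derivative along $\xi$. Both preserve $\vartheta$.
Integration by parts gives $\iota_{\mathbb L_c}\vartheta=-L_c$. The $N$-form
$\Phi$ vanishes on $\Sigma$, so $\Phi_F\iota_\xi F=-\cE\iota_\xi e$. Together with
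$\mathcal L_\xi\omega=\iota_\xi F+d_\omega\iota_\xi\omega$ this gives
$\iota_{\mathbb P_\xi}\vartheta=-P_\xi$. Hence
$\iota_{\mathbb L_c}\varpi=-\delta L_c$ and
$\iota_{\mathbb P_\xi}\varpi=-\delta P_\xi$.

Another integration by parts gives
\[
\delta H_\lambda=\int_\Sigma\lambda\,\ell-\Omega\big(d_\omega(\lambda u)\,w,\cdot\,\big).
\]
On $\cP$ there is a $Z$, depending algebraically on $(e,\cF)$, with
$\Omega(Z,\cdot)=-\ell$. For odd $nm$ this is precisely the content of
\eqref{e:structural}. Then
\[
\mathbb H_\lambda=d\lambda\,uw+\lambda Z',\qquad Z'=(d_\omega u)\,w+Z,
\]
satisfies $\iota_{\mathbb H_\lambda}\varpi=-\delta H_\lambda$. For odd $nm$ we make
the three vector fields tangent to $\cP$ by the projection \eqref{e:split}. This
changes them by multiples of $\nu$, and so does not change any bracket.

The forms $\cE$ and $\cE'$ transform tensorially under $\mathbb L_c$ and
$\mathbb P_\xi$. So a bracket with $L_c$ or $P_\xi$ is again the integral of
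$\cE$ and $\cE'$ against some multipliers. Finally, for all covectors
$\zeta,\zeta'$,
\[
\Omega(\zeta uw,\zeta'uw)=0,\qquad \Omega(Z',\zeta uw)=-\ell(\zeta uw)=0,\qquad
\Omega(Z',Z')=0,
\]
because $w^2=u^2=0$ and $\Omega$ is skew. Thus
$\Omega(\mathbb H_\lambda,\mathbb H_{\lambda'})=0$.
\end{proof}

The number of local degrees of freedom is therefore $\lfloor nm/2\rfloor-m$, which
is \eqref{e:count}. This proves part (3).

\subsection{Evolution}
For even $nm$, equation \eqref{e:evol} reads $\dot A=Z'$. The right-hand side is
analytic in $A$ and its first derivatives along $\Sigma$, so the
Cauchy--Kovalevskaya theorem gives a unique local analytic solution.

For odd $nm$, equation \eqref{e:evol} is equivalent to $\chi=0$ together with
$\dot A=Z'+\varphi\nu$ for some function $\varphi$. Extend $Z$ analytically off
the set $\chi=0$. The condition $\dot\chi=0$ forces
$\varphi=-\Delta^{-1}\delta_{Z'}\chi$. The resulting equation determines all
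$t$-derivatives of $A$ recursively, and its formal solution satisfies $\chi=0$.

It remains to propagate the constraints. We have $d_\omega\cE=U_eT$, and the
$(N+1)$-form $\cE T$ is zero. Contracting it with a vector $\xi$, and using
$T^2=0$ and $[e,e]=0$ for the second identity, we get
\begin{equation}\label{e:Noether}
\iota_\xi e\;d_\omega\cE=-\iota_\xi F\,\cE'-\cE\,\iota_\xi T,\qquad
d_\omega\cE'=U_F[F,e]=[\cE,e].
\end{equation}
By \eqref{e:evol}, the $n$-forms $\cE$ and $\cE'$ contain no $dt$. Since the bulk
coframe is invertible, \eqref{e:Noether} is then a linear homogeneous system of
ordinary differential equations in $t$ for $(\cE,\cE')$. Its initial value is
zero, so $\cE=\cE'=0$.

If $T$ vanished at a point of $\Sigma$, then by \eqref{e:Omega} the variations of
$\omega$ would form an isotropic subspace there. The corank of $\Omega$ would be
at least $n\binom N2-nN>1$, which is excluded on $\cP$. This proves part (4).

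\appendix
\section{Lengthy proofs of Section \ref{s:technical}}\label{s:app}

We prove Proposition \ref{p:example}. Sections \ref{s:even} and \ref{s:odd}
construct a good point of $\cC$, and Section \ref{s:closure} moves it into
$\cC^\circ$.

\subsection{The Gauss--Bonnet form}
Put $x_i=\theta^ie_i$. For $X\in\cA^{k,k}$ let $\la X\ra$ be the coefficient of
$x_1\cdots x_n$ in $e^{n-k}X/(n-k)!$. Then $\la\,\cdot\,\ra$ equals $1$ on every
product of distinct $x_i$, and vanishes on every monomial whose two index sets
differ. In particular $\la eX\ra=(n-k)\la X\ra$.

We identify $\theta^be_a$ with the matrix unit $E_{ab}$. We write $\circ$ for the
matrix product and $\{X,Y\}=X\circ Y+Y\circ X$. Expanding a $3\times3$ determinant
gives, for traceless $X,Y\in\cA^{1,1}$ and any $\kappa\in\cA^{1,1}$,
\begin{equation}\label{e:wick}
\la YX\kappa\ra=\tr\big(\{Y,X\}\circ\kappa\big)-\tr(Y\circ X)\tr\kappa .
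\end{equation}
The map $R\mapsto Q:=\la R\,\cdot\,\ra$ is a bijection from $\cA^{2,2}$ to its
dual. This is the linear Lefschetz isomorphism
$e^{n-4}\colon\Ext^4\to\Ext^{2n-4}$ for the symplectic space $W^*\oplus W$.

For the polynomial \eqref{e:GB}, the constraints \eqref{e:constr} say that for all
$\xi\in W$ and $\rho\in\Ext^2W$
\begin{equation}\label{e:GBconstr}
Q(R)=2\Lambda,\qquad Q(G_1\xi)=Q(G_2\xi)=0,\qquad Q(f\rho)=\la G_1G_2\rho\ra .
\end{equation}
Write $a=v+\kappa_1u+\kappa_2w+\psi uw$, with $v\in\cA^{1,2}$,
$\kappa_i\in\cA^{1,1}$ and $\psi\in W^*$. Then
\begin{equation}\label{e:GBform}
\begin{split}
\Omega(a,a')={}&\la fvv'\ra
+Q(v\psi'+\psi v'+\kappa_1\kappa_2'-\kappa_2\kappa_1')\\
&-\la G_1(v\kappa_2'-\kappa_2v')\ra+\la G_2(v\kappa_1'-\kappa_1v')\ra .
\end{split}
\end{equation}
If $a$ is the kernel vector $\nu$ and $\Lambda=0$, then
\begin{equation}\label{e:GBchi}
\chi=\tfrac12\la R^2\kappa_2\ra-\la RG_2v\ra,\qquad
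-\chi_w=\tfrac12\la R^2\kappa_1\ra-\la RG_1v\ra .
\end{equation}

Let $d=2p\geq4$ be the even number with $n=d$ or $n=d+1$. Let $W_0\subset W$ have
the basis $e_i,e_{\bar i}$, $1\leq i\leq p$. If $n$ is odd, call the last index
$z$. The subscript $0$ on $\cA$ and $e$ refers to $W_0$; thus
$e_0=\sum_i(x_i+x_{\bar i})$. Put
\[
\phi_i=\theta^i\theta^{\bar i},\qquad \bar\phi_i=e_{\bar i}e_i,\qquad
f=\sum_i\phi_i,\qquad \bar f=\sum_i\bar\phi_i ,
\]
so that $\phi_i\bar\phi_i=x_ix_{\bar i}$. This $f$ is used in all the examples.
Let $\dagger$ be the adjoint for the symplectic form $f$ on $W_0$, and let
$\fsp=\{X:X^\dagger=-X\}$. We have
\[
\cA_0^{1,2}=\cT\oplus e_0W_0\oplus W_0^*\bar f,
\]
where $\cT$ is the common kernel of the trace and of the contraction with $f$.

\begin{lemma}\label{l:T}
The form $\la fvv'\ra$ is nondegenerate on $\cT$, and $\cT$ is orthogonal to
$e_0W_0\oplus W_0^*\bar f\oplus x_zW_0$. On the latter space, the only nonzero
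pairings are between
\[
(e_0e_i,\ \theta^{\bar i}\bar f,\ x_ze_i)\qquad\text{and}\qquad
(e_0e_{\bar i},\ -\theta^i\bar f,\ x_ze_{\bar i}),
\]
and they are given by the matrix $(p-1)\mathsf M$, where
\[
\mathsf M=\begin{pmatrix}-2(d-3)&d-3&-2\\ d-3&2&1\\ -2&1&0\end{pmatrix}.
\]
For even $n$ the third vectors, row and column are omitted.
\end{lemma}
\begin{proof}
The $\fsp$-module $\cT$ is the sum of the irreducible modules of highest weights
$(2,1)$ and, if $p\geq3$, $(1,1,1)$. By Schur's lemma they are orthogonal to each
other and to all copies of $W_0$, and it suffices to find one nonzero pairing in
each. In the first, $\theta^{\bar1}e_1e_2$ and $\theta^1e_{\bar1}e_{\bar2}$ pair to
$\pm1$. In the second, take the cyclic sums over $1,2,3$ of $\theta^{\bar1}e_2e_3$
and of $\theta^1e_{\bar2}e_{\bar3}$. The three diagonal products contribute zero.
Each of the other six contributes $\pm1$, with the same sign by permutation
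symmetry.

The entries of $\mathsf M$ follow from $\la eX\ra=(n-k)\la X\ra$, applied within
$W_0$, and from $\la fe_ie_{\bar i}\ra=-1$, $\la f\bar fx_i\ra=p-1$ and
$\la f\bar f^2\phi_i\ra=2(p-1)$. The other pairings vanish by their weights.
\end{proof}

For numbers $h_1,\dots,h_p$ with sum $1$, put $\bar h=\sum h_i\bar\phi_i$ and
$\hat h=\sum h_i(x_i+x_{\bar i})$. Define a functional on $\cA_0^{2,2}$ by
\[
Q_h(g\rho)=\la g\rho\ra-\la g\bar h\ra\la f\rho\ra,\qquad
g\in\Ext^2W_0^*,\quad\rho\in\Ext^2W_0 .
\]
As a pairing it has corank one, with kernels spanned by $f$ and $\bar h$. It
vanishes on $W_0^*\cT$, and
\begin{gather}
Q_h(\kappa\kappa')=\tr\kappa\tr\kappa'-\tr(\kappa\circ\kappa')
-\tr(\kappa\circ\hat h\circ\kappa'^\dagger),\label{e:Qkk}\\
Q_h(e_0x_i)=Q_h(e_0x_{\bar i})=d-1-h_i,\qquad Q_h(\phi_i\bar f)=1-ph_i .
\label{e:border}
\end{gather}

\subsection{Even \texorpdfstring{$n$}{n}}\label{s:even}
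Take $G_1=G_2=0$ and $R=e\hat h/(d-3)-f\bar h$. Evaluation on the monomials
$x_ax_b$ and $\phi_i\bar\phi_j$, which are the only ones of weight zero, gives
$Q=Q_h$. By \eqref{e:border}, the constraints \eqref{e:GBconstr} hold with
\begin{equation}\label{e:Lambdaeven}
\Lambda=\frac{d-1-\sum_ih_i^2}{d-3}.
\end{equation}
The form \eqref{e:GBform} splits into a part in $(\kappa_1,\kappa_2)$ and a part in
$(v,\psi)$.

By \eqref{e:Qkk}, a null vector of $Q(\kappa\kappa')$ satisfies
$\kappa+\hat h\circ\kappa^\dagger=(\tr\kappa)1$. Eliminating $\kappa^\dagger$ with
the adjoint equation gives
$\kappa-\hat h\circ\kappa\circ\hat h=(\tr\kappa)(1-\hat h)$. So the first part is
nondegenerate provided
\begin{equation}\label{e:cond1}
h_ih_j\neq1\ \text{ for all }i,j,\qquad \sum_i\frac2{1+h_i}\neq1 .
\end{equation}

In the second part $\cT$ splits off, by Lemma \ref{l:T}. What remains is, for each
$i$, the upper $2\times2$ block of $\mathsf M$, bordered by the pairings
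$(b_1,b_2)=(d-1-h_i,\,1-ph_i)$ with $\psi$. It is nondegenerate when the block is
nonzero on the vector $(b_2,-b_1)$, that is, when
\begin{equation}\label{e:cond2}
b_1^2-(d-3)\,b_1b_2-(d-3)\,b_2^2\neq0 .
\end{equation}
The left-hand side is a polynomial in $h_i$ that does not vanish at $h_i=1/p$.

For $p=2$ take $h_1=h_2=1/2$. Then \eqref{e:cond1} and \eqref{e:cond2} hold, and
$\Lambda\neq0$. For $p\geq3$ let $\varsigma$ be a primitive $p$th root of unity,
and take $h_j=1/p+\tau\varsigma^j+\tau'\varsigma^{-j}$. Then
$\sum h_j^2=1/p+2p\tau\tau'$, and we fix the product $\tau\tau'$ so that
$\Lambda=0$. As $\tau\to\infty$ all the $h_j$ tend to infinity, so
\eqref{e:cond1} and \eqref{e:cond2} hold for large $\tau$. In both cases $\Omega$
is nondegenerate.

\begin{remark}
For $p=2$ the left-hand side of \eqref{e:cond2} equals $\frac52\Lambda$. So in five
dimensions this family degenerates at the Chern--Simons point, as \cite{BGH}
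requires.
\end{remark}

\subsection{Odd \texorpdfstring{$n$}{n}}\label{s:odd}
Here $\Lambda=0$, and $nm$ is odd exactly when $p$ is even. We take
\[
R=R_0+x_zR_1,\qquad G_i=\theta^zY_i,\qquad
R_0\in\cA_0^{2,2},\quad R_1,Y_1,Y_2\in\cA_0^{1,1}.
\]
By the Lefschetz isomorphism, choosing such an $R$ amounts to choosing freely the
functionals
\[
Q_0=\la(R_0+R_1)\,\cdot\,\ra\ \text{ on }\cA_0^{2,2},\qquad
q=Q(x_z\,\cdot\,)=\la R_0\,\cdot\,\ra\ \text{ on }\cA_0^{1,1}.
\]
Since $G_1G_2=0$, the constraints reduce to
\[
Q(R)=0,\qquad q(Y_1)=q(Y_2)=0,\qquad Q_0(f\rho)=0\ \text{ for all }\rho\in\Ext^2W_0 .
\]
Changing the signs of $\theta^z,e_z,u,w$ preserves $e$, $\cF$ and $\Omega$. So
$\Omega$ is the orthogonal sum of its restrictions to the two eigenspaces:
\begin{itemize}
\item[(I)] $v\in\cA_0^{1,2}\oplus x_zW_0$, \ $\psi\in W_0^*$, \
$\kappa_i\in\theta^zW_0\oplus W_0^*e_z$;
\item[(II)] $v=e_zX+\theta^z\rho$ with $X\in\cA_0^{1,1}$ and $\rho\in\Ext^2W_0$, \
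$\psi=\psi_z\theta^z$, \ $\kappa_i\in\cA_0^{1,1}\oplus\mathbb Cx_z$.
\end{itemize}

\subsubsection*{Step 1: the base point and sector {\rm(I)}}
Take $Q_0=Q_h$ with all $h_i=1/p$, and $q=\frac{p-1}p\,r\tr$ for a number $r$. The
corresponding $R$ is
\[
R_0=\frac\beta2e_0^2-\frac1pf\bar f,\qquad
R_1=\Big(\frac1p-\frac{d-3}2\beta\Big)e_0,\qquad \beta=\frac{r+1}{p(d-1)} .
\]
One checks this with
$\la f\bar fg\rho\ra=(p-2)\la g\rho\ra+\la g\bar f\ra\la f\rho\ra$. Hence
\[
Q(R)=Q_0(R_0)+q(R_1)=-\frac{p-1}{p(d-1)}\big((d-3)r^2-2nr-n\big).
\]
Let $r$ be a root of this polynomial; it is simple and nonzero. Below we perturb
$Q_0$ and $q$ slightly. Each time we rescale $q$ to restore $Q(R)=0$, which is
possible because the root is simple.

Consider sector (I) for $Y_1=Y_2=0$. The part in $(\kappa_1,\kappa_2)$ is
nondegenerate because $r\neq0$. After splitting off $\cT$, the part in $(v,\psi)$
is $\mathsf M$, bordered by $\frac{p-1}p(n,0,r)$. On the vectors $(0,1,0)$ and
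$(-r,0,n)$, which span the kernel of the border, $\mathsf M$ has determinant
\[
-n\big((d-3)r^2-2nr+n\big)=-2n^2\neq0 .
\]
So sector (I) is nondegenerate for $(Q_0,q)$ near the base point and small $Y_i$.
The properties of sector (II) proved below are unaffected by a common rescaling of
$Y_1$ and $Y_2$. We may therefore disregard sector (I) from now on.

\subsubsection*{Step 2: reduction of sector {\rm(II)}}
Let $Y*X$ be the functional $\la YX\,\cdot\,\ra$ on $\cA_0^{1,1}$, extended by zero
on $x_z$. At the base point, \eqref{e:Qkk} shows that $Q_0(\kappa\kappa')$ equals
$-(1-\frac1p)\tr(\kappa\circ\kappa')$ on $\fsp$, and
$-(1+\frac1p)\tr(\kappa\circ\kappa')$ on the traceless self-adjoint matrices.
These two spaces are orthogonal. So near the base point $Q_0$ is nondegenerate on
$\ker q$, and $Q$ is nondegenerate on $\cA_0^{1,1}\oplus\mathbb Cx_z$. Let $\Gamma$
be the inverse of $Q_0|_{\ker q}$. We apply it to functionals by first restricting
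them to $\ker q$.

By \eqref{e:GBform}, a kernel vector satisfies $Q(\kappa_i\,\cdot\,)=Y_i*X$.
Eliminating $\kappa_1$ and $\kappa_2$ leaves the form
\[
B(X,X')+\la f(\rho X'-X\rho')\ra+q(\psi_zX'-\psi_z'X),
\]
where
\[
B(X,X')=\Gamma(Y_2*X,\,Y_1*X')-\Gamma(Y_1*X,\,Y_2*X').
\]
We have $\la fX\rho\ra=\la((\tr X)f-f_X)\rho\ra$, with
$f_X=f(X\cdot,\cdot)+f(\cdot,X\cdot)$, and $\la fX\bar f\ra=(p-1)\tr X$. So
$\la fX\rho\ra$ vanishes for all $\rho$ exactly when $X\in\fsp$.

Suppose that $q$ is nonzero on $\fsp$. Then $\rho$ and $\psi_z$ are multipliers for
independent linear conditions on $X$, which cut out the hyperplane
$\mathfrak h=\fsp\cap\ker q$. The map $a\mapsto X$ is therefore an isomorphism
\begin{equation}\label{e:kernel}
\ker\Omega\cong\ker(B|_{\mathfrak h}).
\end{equation}
When this kernel is a line, \eqref{e:GBchi} gives $\chi=b(Y_2,X)$ and
$\chi_w=-b(Y_1,X)$, with the bilinear form
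\[
b(Y,X)=\tfrac12\la R^2\kappa\ra-\la R_0YX\ra,\qquad
\text{where }Q(\kappa\,\cdot\,)=Y*X .
\]
In Steps 3 and 4 we study $B$ and $b$ for $q$ proportional to the trace. In Step 5
we tilt $q$.

\subsubsection*{Step 3: the rank of $B$ on $\fsp$}
Put $M^\pm_{ij}=E_{ij}\pm E_{\bar j\bar i}$ and $H_i=M^-_{ii}$. The $M^+_{ij}$ are
self-adjoint, and the $H_i$ span a Cartan subalgebra $\mathfrak t\subset\fsp$. Take
\[
Y_1=\sum_{i<p}a_iM^+_{i,i+1}+\varepsilon E_{1\bar1},\qquad
Y_2=\sum_{i<p}M^+_{i+1,i}+\varepsilon E_{\bar11}.
\]
For $X\in\fsp$, the anticommutator $\{Y,X\}$ lies in $\fsp$ if $Y$ is self-adjoint,
and is self-adjoint if $Y\in\fsp$. Cyclicity of the trace gives, for any matrices,
\[
\tr(\{Y_2,X\}\circ\{Y_1,X'\})-\tr(\{Y_1,X\}\circ\{Y_2,X'\})
=\tr([Y_1,Y_2]\circ[X,X']).
\]
By \eqref{e:wick} and the description of $Q_0$ in Step 2, at the base point we get
\[
B(X,X')=-\tr(Z_0\circ[X,X'])+\varepsilon^2B_0(X,X'),
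\]
where
\[
Z_0=\frac p{p-1}\sum_{i<p}a_i(H_i-H_{i+1})+\frac{p\,\varepsilon^2}{p+1}H_1 .
\]
The term $B_0$ comes from removing the trace of $\{Y_i,X\}$. It involves only the
components of $X$ and $X'$ along $E_{1\bar1}$ and $E_{\bar11}$. For generic nonzero
$a_i$ and small $\varepsilon\neq0$, the element $Z_0$ is regular and $B$ is
nondegenerate on the sum of the root spaces. So $\ker(B|_{\fsp})=\mathfrak t$. (The
terms in $\varepsilon$ are needed only for $p=2$.)

For $H=\sum\lambda_iH_i$ put $k_i=\lambda_i+\lambda_{i+1}$, $1\leq i<p$. Identify
functionals with matrices by the trace. Then \eqref{e:wick} gives
\[
Y_1*H=\sum_ia_ik_iM^-_{i,i+1},\qquad Y_2*H=\sum_ik_iM^-_{i+1,i}.
\]
The map $H\mapsto k\in\mathbb C^{p-1}$ is onto. Its kernel is spanned by
$X_0=\sum(-1)^iH_i$, which therefore lies in $\ker B$ for every $Q_0$.

Replace $Q_0$ by $Q_0+\mu Q_1$. Since $\Gamma$ is a scalar on $\fsp$, the
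first-order change of $B$ on $\mathfrak t$ is a nonzero multiple of
\[
\sum_{i,j}a_j\,(k_ik_j'-k_jk_i')\;Q_1\big(M^-_{i+1,i}M^-_{j,j+1}\big).
\]
For $i<j<p$, the monomial $\theta^i\theta^{\bar j}e_{i+1}e_{\overline{j+1}}$ occurs
in $M^-_{i+1,i}M^-_{j,j+1}$ and in no other of these products. It does not occur in
any $f\rho$. Let $Q_1$ be a linear combination of the coefficients of these
monomials. This respects the constraint $Q_0(f\rho)=0$, and produces an arbitrary
skew form in $k$. We choose one of maximal rank.

For small $\mu\neq0$, the corank of a perturbed form is at most the corank of its
first-order term on the unperturbed kernel. So the corank of $B|_{\fsp}$ is at most
$1$ for odd $p$, and at most $2$ for even $p$. As $\dim\fsp\equiv p\pmod 2$ and
$X_0\in\ker B$, these bounds are attained.

\subsubsection*{Step 4: the structural constraint, for even $p$}
Since $X_0\circ X_0=1$, formula \eqref{e:wick} gives $X_0*X_0=(2-d)\tr$, which
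vanishes on $\ker q$. So $X_0$ stays in $\ker B$ when multiples of $X_0$ are added
to $Y_1$ and $Y_2$.

Write $q=\lambda\tr$. The element $\kappa$ in the definition of $b(X_0,X_0)$ is
$(2-d)\lambda^{-1}x_z$. From $\la R^2\ra=0$ we get
\[
\tfrac12\la R^2x_z\ra=\tfrac12\la R_0^2\ra=-\la R_0R_1\ra=-\lambda\tr R_1 .
\]
Moreover $(2-d)\tr R_1=\la R_1X_0X_0\ra$. Hence
\[
b(X_0,X_0)=-\la(R_0+R_1)X_0X_0\ra=-Q_0(X_0X_0).
\]
This equals $d-2$ at the base point, so it is nonzero for small $\mu$.

Adding a small generic multiple of $X_0$ to $Y_1$, we arrange that
$b(Y_1,X_0)\neq0$ while the corank of $B|_{\fsp}$ remains $2$. Along the line
$Y_2+\sigma X_0$ we then have
\begin{equation}\label{e:slope}
\frac{d}{d\sigma}\,\frac{b(Y_2+\sigma X_0,X_0)}{b(Y_1,X_0)}
=\frac{b(X_0,X_0)}{b(Y_1,X_0)}\neq0 .
\end{equation}

\subsubsection*{Step 5: conclusion}
Choose a functional $q_1$ on $\cA_0^{1,1}$ as follows. For odd $p$, let
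$q_1(X_0)\neq0$. For even $p$, let the restriction of $q_1$ to $\ker(B|_{\fsp})$
have kernel $\mathbb CX_0$. On $\mathfrak h=\fsp\cap\ker q_1$, the form $B$ is then
nondegenerate for odd $p$, and has kernel $\mathbb CX_0$ for even $p$.

Now take $q$ proportional to $\tr+\tau q_1$, and replace $Y_i$ by
$Y_i-(q(Y_i)/q(1))1$. For $\tau\neq0$ we have $\fsp\cap\ker q=\mathfrak h$, and the
forms $B|_{\mathfrak h}$ and $b$ are analytic in $\tau$ at $\tau=0$. Fix a small
$\tau\neq0$. If $p$ is odd, \eqref{e:kernel} shows that $\Omega$ is nondegenerate,
and we are done.

If $p$ is even, $\Omega$ has corank one, and the component $X\in\mathfrak h$ of
$\nu$ is close to $X_0$. By continuity $\chi_w\neq0$, and by \eqref{e:slope} the
derivative of $\chi/\chi_w$ in the direction $\delta Y_2=X$ is nonzero. The shear
$\pi$ adds a multiple of $Y_1$ to $Y_2$. It changes neither $B$ nor $X$, and it
shifts $\chi/\chi_w$ by a constant. So at $\pi(\cF)$ we have
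\begin{equation}\label{e:key}
\chi=0,\qquad D\chi(\theta^zXw)\neq0,\qquad U_F(e,\cF)\,\theta^zXw=0 .
\end{equation}
The last equation holds because $q(X)=0$, so that the variation $\delta Y_2=X$
preserves the constraints.

We check (R1) with $\zeta=\theta^z$. Since $X\neq0$, the vector $\nu$ is not
divisible by $\theta^z$. So the map \eqref{e:transpose} is injective, and the
symbol of the $m$ constraints is onto. By \eqref{e:key}, the functional
$a\mapsto D\chi(\theta^za)$ is nonzero on the element $a=Xw$ of its kernel. The
total rank is thus $m+1$.

To check (R2), let $\eta(e_z,e_z)=1$ be the only nonzero entry of $\eta$. Up to
sign, $[\,\cdot\,,e]_\eta$ removes a factor $e_z$ and multiplies by $\theta^z$. It
annihilates $F=R_0+x_zR_1+\theta^zY_1u$, so $(\eta,0,\dots,0)\in\mathcal J$. It
maps $\nu_\omega=e_zX+\theta^z\rho+\kappa_1u$ to $\pm\theta^zX$. Hence
$\Delta_1=\pm D\chi(\theta^zXw)\neq0$ on this element of $\mathcal J$. So
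$\pi(\cF)$ is regular and $\cF$ is good.

\subsection{Passing to the principal part}\label{s:closure}
At each good point $\cF$ constructed above, the pairing $Q(g\rho)$ has corank one.
Its right kernel is spanned by a bivector $\rho_0$ of rank $d$. We show that $\cF$
is a limit of points of $\cC^\circ$, by counting the dimension of
$\cC\setminus\cC^\circ$ near $\cF$.

The condition $\det Q=0$ defines a smooth hypersurface in the space of $R$. The
function $Q(R)$ is not constant on it, as one sees by varying $h$ or rescaling $q$.
So $R$ ranges over a set of codimension two. For such an $R$, the equations
$Q(G_i\xi)=0$ have rank $n$: otherwise some space $\xi\wedge W$, of dimension
$n-1$, would lie in the right kernel. Thus $G_1$ and $G_2$ range over a subspace
$K$ of codimension $n$. The last equation of \eqref{e:GBconstr} is solvable only if
$\la G_1G_2\rho_0\ra=0$, and then $f$ ranges over a line.

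At $\cF$ the bivector $\rho_0$ is $GL(W)$-equivalent to $\bar f$. Apply Lemma
\ref{l:T} with $W$ and $W^*$ exchanged. It shows that the bilinear form
$\la G_1G_2\rho_0\ra$ has rank at least $\dim\cT=d(d^2-d-4)/2>2n$, and the same
bound holds at nearby points. So this form is not identically zero on $K\times K$.
Near $\cF$, the set $\cC\setminus\cC^\circ$ therefore has codimension at least
\[
2+2n+1+\Big(\binom n2-1\Big)=m+1 .
\]
Every component of $\cC$ has codimension at most $m$. Hence $\cF$ lies in the
closure of $\cC^\circ$, and by Lemma \ref{l:open} there is a good point in
$\cC^\circ$. This proves Proposition \ref{p:example}. \qed

\begin{thebibliography}{99}

\bibitem{BGH} M. Ba\~nados, L. J. Garay and M. Henneaux, \emph{The dynamical
structure of higher dimensional Chern--Simons theory}, Nucl. Phys. B \textbf{476}
(1996), 611--635, arXiv:hep-th/9605159.

\bibitem{CCS} G. Canepa, A. S. Cattaneo and M. Schiavina, \emph{Boundary structure
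of General Relativity in tetrad variables}, Adv. Theor. Math. Phys. \textbf{25}
(2021), 327--377.

\bibitem{CGW} F. Canfora, A. Giacomini and S. Willison, \emph{Some exact solutions
with torsion in 5-D Einstein--Gauss--Bonnet gravity}, Phys. Rev. D \textbf{76}
(2007), 044021, arXiv:0706.2891.

\bibitem{CS} A. S. Cattaneo and M. Schiavina, \emph{The reduced phase space of
Palatini--Cartan--Holst theory}, Ann. Henri Poincar\'e \textbf{20} (2019),
445--480.

\bibitem{CvS} B. Cvetkovi\'c and D. Simi\'c, \emph{5D Lovelock gravity: new exact
solutions with torsion}, arXiv:1608.07976.

\bibitem{CvS2} B. Cvetkovi\'c and D. Simi\'c, \emph{Maximally symmetric black holes
with torsion in Lovelock gravity}, arXiv:2610.10348.

\bibitem{DDMM} N. Dadhich, R. Durka, N. Merino and O. Mi\v skovi\'c,
\emph{Dynamical structure of Pure Lovelock gravity}, arXiv:1511.02541.

\bibitem{KT} J. Kijowski and W. M. Tulczyjew, \emph{A Symplectic Framework for
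Field Theories}, Lecture Notes in Physics 107, Springer, 1979.

\bibitem{Lov} D. Lovelock, \emph{The Einstein tensor and its generalizations},
J. Math. Phys. \textbf{12} (1971), 498--501.

\bibitem{MZ} A. Mardones and J. Zanelli, \emph{Lovelock--Cartan theory of gravity},
Class. Quantum Grav. \textbf{8} (1991), 1545--1558.

\bibitem{MRR} J. N. Mart\'inez, Y. Rodr\'iguez and J. F. Rodr\'iguez-Ruiz,
\emph{Towards the metric-affine Lovelock's gravity}, arXiv:2612.13608.

\bibitem{MTZ} O. Mi\v skovi\'c, R. Troncoso and J. Zanelli, \emph{Canonical sectors
of five-dimensional Chern--Simons theories}, arXiv:hep-th/0504055.

\bibitem{TeZ} C. Teitelboim and J. Zanelli, \emph{Dimensionally continued
topological gravitation theory in Hamiltonian form}, Class. Quantum Grav.
\textbf{4} (1987), L125--L129.

\bibitem{TrZ} R. Troncoso and J. Zanelli, \emph{Higher dimensional gravity,
propagating torsion and AdS gauge invariance}, Class. Quantum Grav. \textbf{17}
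(2000), 4451--4466, arXiv:hep-th/9907109.

\bibitem{Zum} B. Zumino, \emph{Gravity theories in more than four dimensions},
Phys. Rep. \textbf{137} (1986), 109--114.

\end{thebibliography}

\end{document}
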